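\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\agot}{\mathfrak a}
\newcommand{\h}{\mathfrak h}
\newcommand{\kgot}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
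\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf Extensions of highest weight modules for Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study higher extensions of modules over the Yangian $\Y(\agot)$ of an
arbitrary simple Lie algebra $\agot$. We prove that the irreducible module
$L(\mu(u))$ is finitely presented exactly when its highest weight is rational.
It then has a resolution by free modules of finite rank, and all $\Ext$ groups
between such modules are finite-dimensional. In the category of
finite-dimensional modules, we show that all $\Ext$ groups are computed by a
finite complex indexed by alcoves, and that they determine the $\Ext$ groups
over the whole Yangian. We obtain a linear vanishing bound, a product formula
for the Euler form, and a factorization of the $\Ext$ groups for generic
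spectral parameter.
\end{abstract}

\section{Introduction}\label{sec:int}

Let $\agot$ be a complex simple Lie algebra of rank $n$ and let $\Y=\Y(\agot)$
be its Yangian \cite{d:nr}. The irreducible highest weight modules $L(\mu(u))$
over $\Y$ are labelled by tuples $\mu(u)=(\mu_1(u),\dots,\mu_n(u))$ of series
in $1+u^{-1}\CC[[u^{-1}]]$. Call such a series {\it rational\/} if it is the
expansion of a rational function at infinity, and call $\mu(u)$ rational if
all its components are. Billig, Futorny and Molev \cite[Theorem~1.2]{bfm:vm}
proved that $L(\mu(u))$ has finite-dimensional weight subspaces precisely when
$\mu(u)$ is rational, and asked for the characters of these modules. The
characters have since been related to canonical bases; see \cite{n:qv, ktwwy}
for the simply laced case and \cite{vv:rs} for quantum loop algebras of
general type.

The subject of this paper is the way in which the irreducible modules extend
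one another. The first question is whether the $\Ext$ groups are
finite-dimensional. This is not evident, since $\Y$ is not Noetherian and a
highest vector is defined by infinitely many relations. Our first main result
says that rationality is again the exact condition.

\begin{thm}\label{thm:rat}
The following conditions on the module $L=L(\mu(u))$ are equivalent:
\begin{itemize}
\item[\rm(a)] $\mu(u)$ is rational;
\item[\rm(b)] $L$ is finitely presented;
\item[\rm(c)] $L$ has a resolution by free $\Y$-modules of finite rank;
\item[\rm(d)] $\Ext^1_{\Y}(L,L)$ is finite-dimensional;
\item[\rm(e)] $\Ext^k_{\Y}(L,L)$ is finite-dimensional for every $k$.
\end{itemize}
Moreover, if $\mu(u)$ and $\nu(u)$ are rational, then
$\Ext^k_{\Y}(L(\mu(u)),L(\nu(u)))$ is finite-dimensional for every $k$.
\end{thm}

The proof is given in Section~\ref{sec:rat}. The finiteness statements are
established there for all finitely generated modules with finite-dimensional
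weight subspaces.

Much more can be said about the category $\Fc$ of finite-dimensional
$\Y$-modules. We write $\Ext_{\Fc}$ for its Yoneda extension groups. Normalize
the invariant form so that long roots have square length $2$. Let $\rho$ be
the half-sum of the positive roots and $h^{\vee}$ the dual Coxeter number. For
a dominant integral weight $\xi$, let $V(\xi)$ be the corresponding
irreducible $\agot$-module. Denote by $D_k$ the finite set of those $\xi$ for
which
\begin{equation}\label{dk}
(\xi+\rho,\al)\notin h^{\vee}\ZZ\quad\text{for all roots $\al$},\qquad
\sum_{\al>0}\Big\lfloor\frac{(\xi+\rho,\al)}{h^{\vee}}\Big\rfloor=k.
\end{equation}
These weights correspond to the dominant alcoves of length $k$. Our second
main result is the following.

\begin{thm}\label{thm:ext}
Let $V$ and $W$ be finite-dimensional $\Y$-modules. The groups
$\Ext^k_{\Fc}(V,W)$ are the cohomology groups of a finite complex, natural in
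$V$ and $W$, whose $k$-th term is
\begin{equation}\label{complex}
\bigoplus_{\xi\in D_k}\Hom_{\agot}\big(V(\xi)\ot V,\,W\big).
\end{equation}
Furthermore, there is an isomorphism of graded spaces
\begin{equation}\label{absolute}
\Ext^{\bullet}_{\Y}(V,W)\cong H^{\bullet}(\agot,\CC)\ot\Ext^{\bullet}_{\Fc}(V,W).
\end{equation}
\end{thm}

The terms \eqref{complex} depend only on the ordinary characters of $V$ and
$W$. To state the consequences, put
\begin{equation}\label{kappa}
\kappa(V)=\sum_{\eta}\dim V_{\eta}\cdot
\exp\big(2\pi\sqrt{-1}\,(\eta,\rho)/h^{\vee}\big).
\end{equation}
This number is an integer; in the simply laced case it is the trace of a
Coxeter element \cite{k:pe}. Let $V^z$ denote the twist of $V$ by the shift of
the spectral parameter by $z\in\CC$.

\begin{cor}\label{cor:main}
Let $V$ and $W$ be finite-dimensional $\Y$-modules.
\begin{itemize}
\item[\rm(i)] If $V$ and $W$ are irreducible, with highest $\agot$-weights
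$\la$ and $\la'$, then $\Ext^k_{\Fc}(V,W)=0$ for
$k>2\,(\la+\la'+\rho,\rho)/h^{\vee}$.
\item[\rm(ii)] We have
$\ \sum_k(-1)^k\dim\Ext^k_{\Fc}(V,W)=\kappa(V)\,\kappa(W)$.
\item[\rm(iii)] For all but finitely many $z\in\CC$,
\[
\Ext^{\bullet}_{\Fc}(V^z,W)\cong
\Ext^{\bullet}_{\Fc}(V,\CC)\ot\Ext^{\bullet}_{\Fc}(\CC,W).
\]
\end{itemize}
\end{cor}

These statements are proved in Section~\ref{sec:fd}. For quantum loop algebras,
blocks were described by Etingof and Moura \cite{em:ec}, and first
self-extensions were studied by Chari, Moura and Young \cite{cmy:pr}. The
closest earlier result on higher extensions that we know is due to Fujita
\cite{f:ah}, who used quiver varieties to give certain subcategories in simply
laced types an affine highest weight structure. Theorem~\ref{thm:ext} applies
to all finite-dimensional modules in all types. For current algebras, see
\cite{k:eb} for $\Ext^1$ and \cite{fgt:sm, bdmn:eg} for higher cohomology.

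We use two theorems on current algebras: the homology computation of Garland
and Lepowsky \cite{gl:la}, and the BGG reciprocity of Chari and Ion
\cite{ci:bg}. The passage from arbitrary extensions to finite-dimensional ones
follows Serre's treatment of good groups \cite[Chapter~I, \S2.6]{s:gc}. We do
not obtain a closed formula for each individual $\Ext$ group, nor a closed
formula for the characters; see Remarks~\ref{rem:char} and \ref{rem:open}.

\section{Definitions and preliminaries}\label{sec:def}

Let $(a_{ij})$ be the Cartan matrix of $\agot$, let $d_i$ be its coprime
positive symmetrizers, and set $c_{ij}=d_ia_{ij}/2$. The algebra $\Y$ is
generated by elements $e_i^{(r)},f_i^{(r)},h_i^{(r)}$ with
$1\leqslant i\leqslant n$ and $r\geqslant0$. They satisfy
$[h_i^{(r)},h_j^{(s)}]=0$ and $[e_i^{(r)},f_j^{(s)}]=\de_{ij}h_i^{(r+s)}$,
the relations
\begin{align*}
[h_i^{(0)},e_j^{(s)}]&=2c_{ij}\,e_j^{(s)},\\
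[h_i^{(r+1)},e_j^{(s)}]-[h_i^{(r)},e_j^{(s+1)}]
&=c_{ij}\,(h_i^{(r)}e_j^{(s)}+e_j^{(s)}h_i^{(r)}),\\
[e_i^{(r+1)},e_j^{(s)}]-[e_i^{(r)},e_j^{(s+1)}]
&=c_{ij}\,(e_i^{(r)}e_j^{(s)}+e_j^{(s)}e_i^{(r)}),\\
\operatorname{Sym}_{r_1,\dots,r_m}
[e_i^{(r_1)},\dots,[e_i^{(r_m)},e_j^{(s)}]\dots]&=0\qquad(i\ne j,\ m=1-a_{ij}),
\end{align*}
and the same four relations with $f$ in place of $e$ and $-c_{ij}$ in place of
$c_{ij}$. We use the series $e_i(u)=\sum_r e_i^{(r)}u^{-r-1}$,
$f_i(u)=\sum_r f_i^{(r)}u^{-r-1}$ and $h_i(u)=1+\sum_r h_i^{(r)}u^{-r-1}$.

The following facts are standard; see \cite{cp:gq, l:pb, grw:eb}. Assigning
degree $r$ to the generators with superscript $r$ gives a filtration $F_r\Y$
with $F_0\Y=\U(\agot)$ and
\[
\gr\Y\cong B:=\U(\agot[x]).
\]
The $h_i^{(0)}$ span a Cartan subalgebra $\h$ of $\agot$. Let $\Y^-$, $\Y^0$
and $\Y^+$ be the subalgebras generated by the $f_i^{(r)}$, the $h_i^{(r)}$ and
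the $e_i^{(r)}$. Multiplication $\Y^-\ot\Y^0\ot\Y^+\to\Y$ is an isomorphism of
filtered spaces, and $\Y^0$ is the polynomial algebra in the $h_i^{(r)}$. The
Yangian is a Hopf algebra in which $\agot$ is primitive. The substitution
$u\mapsto u-z$ in the above series defines an automorphism which fixes
$\U(\agot)$; the module $V^z$ is the pullback of $V$ along it.

A {\it highest vector\/} of weight $\mu(u)$ is a nonzero vector $v$ with
$e_i(u)v=0$ and $h_i(u)v=\mu_i(u)v$ for all $i$. The Verma module $M(\mu(u))$
is the universal module generated by such a vector $1_{\mu}$. It is free of
rank one over $\Y^-$, and $L(\mu(u))$ is its irreducible quotient. Every
irreducible object of $\Fc$ has the form $L(\mu(u))$.

Let $\kgot$ be either $\h$ or $\agot$. By a {\it semisimple\/} $\kgot$-module
we mean a sum of finite-dimensional irreducible ones, and we write
$\ot_{\kgot}$ for the tensor product over $\U(\kgot)$. All gradings are by
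nonnegative integers. All increasing filtrations are exhaustive and have
$F_{-1}=0$.

\begin{lem}\label{lem:lift}
Let $V$ be a filtered $\Y$-module which is semisimple over $\kgot$. Suppose
that $\gr V$ has a graded resolution with terms $B\ot_{\kgot}E_k$, where the
$E_k$ are graded semisimple $\kgot$-modules. Then $V$ has a resolution with
terms $\Y\ot_{\kgot}E_k$.
\end{lem}

\begin{proof}
By semisimplicity, $E_0\to\gr V$ lifts to a filtered $\kgot$-map $E_0\to V$.
The induced map $\varphi:\Y\ot_{\kgot}E_0\to V$ has $\gr\varphi$ equal to the
given surjection. Hence $\varphi$ is surjective on each term of the filtration,
and $\gr\ker\varphi=\ker\gr\varphi$. Now repeat the argument with
$\ker\varphi$.
\end{proof}

For $N\geqslant1$ let $\n_N=x^N\agot[x]$. This is a positively graded ideal of
$\agot[x]$. If $M$ is a graded module over $\kgot\ltimes\n_N$ which is
semisimple over $\kgot$, then its minimal free resolution over $\U(\n_N)$ can
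be chosen $\kgot$-equivariant. Its $k$-th term is then
\begin{equation}\label{minimal}
\U(\kgot\ltimes\n_N)\ot_{\kgot}H_k(\n_N,M).
\end{equation}

Let $W_a$ be the affine Weyl group generated by the reflections of $\h^*$ in
the hyperplanes $(\,\cdot\,,\al)\in h^{\vee}\ZZ$. It preserves the weight
lattice, and $\rho$ is the only integral weight inside the fundamental alcove.
Thus $D_k$ is the set of dominant weights $w\rho-\rho$ with $w\in W_a$ of
length $k$. The theorem of Garland and Lepowsky \cite[Theorem~8.6]{gl:la}
gives an isomorphism of $\agot$-modules
\begin{equation}\label{gl}
H_k(\n_1,\CC)\cong H_k:=\bigoplus_{\xi\in D_k}V(\xi).
\end{equation}

\section{Finiteness criterion for the irreducible quotient}\label{sec:rat}

We begin the proof of Theorem~\ref{thm:rat} with a substitute for \eqref{gl}
which is valid for all $N$. For $N=1$ the homology can be found from an exact
formula for a Laplacian. For general $N$ we show that a similar operator is
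diagonal up to an error which does not grow with the degree. The analogous
finiteness theorem for vector fields is proved in \cite{fkk:fd} by a different
method.

\begin{lem}\label{lem:hom}
There is a constant $C$, depending only on $\agot$, such that $H_k(\n_N,\CC)$
vanishes in all degrees greater than $CNk^2$. In particular, $H_k(\n_N,\CC)$
is finite-dimensional.
\end{lem}

\begin{proof}
Let $(b_l)$ and $(b^l)$ be dual bases of $\agot$ for the Killing form. The
tensor $\Omega=\sum_l b_l\ot b^l$ is invariant, and $\sum_l[[y,b_l],b^l]=y$
for $y\in\agot$. Define $\ga:\agot[x]\to\La^2\agot[x]$ by
\begin{equation}\label{gamma}
\ga(yx^r)=\sum_{a=1}^{r}\sum_l\,[y,b_l]x^a\wedge b^lx^{r-a}.
\end{equation}
Identify $\agot[x]\ot\agot[x]$ with $(\agot\ot\agot)[x_1,x_2]$. Then
\eqref{gamma} is the image in the exterior square of
\[
\Big[\,yx_1^r\ot1+1\ot yx_2^r,\ \frac{x_1\,\Omega}{x_1-x_2}\,\Big].
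\]
So $\ga$ is a cocycle: $\ga[p,q]=p\cdot\ga(q)-q\cdot\ga(p)$.

Define $\de:\n_N\to\La^2\n_N$ by keeping in \eqref{gamma} only the terms with
$N\leqslant a\leqslant r-N$, and set
\[
\theta(p,q)=\de[p,q]-p\cdot\de(q)+q\cdot\de(p),\qquad p,q\in\n_N.
\]
The exterior monomials in the elements $b_lx^r$ form, up to signs, a basis of
$\La\agot[x]$. Let $\|\cdot\|$ be the sum of the absolute values of the
coordinates in this basis. Since $\ga$ is a cocycle, $\theta$ is unchanged if
$\de$ is replaced by $\de-\ga$. For each $r$ this difference involves fewer
than $2N$ values of $a$. Therefore
\begin{equation}\label{bound}
\|\theta(p,q)\|\leqslant C_1N
\end{equation}
for all basis elements $p,q$ of $\n_N$, where $C_1$ depends only on the basis
$(b_l)$.

Extend $\de$ to an odd derivation of $\La\n_N$. The boundary operator
\[
\partial(p_1\wedge\dots\wedge p_k)=\sum_{i<j}(-1)^{i+j}[p_i,p_j]\wedge
p_1\wedge\dots\widehat p_i\dots\widehat p_j\dots\wedge p_k
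\]
is an odd differential operator of order two on this supercommutative algebra.
Hence $T=\partial\de+\de\partial$ is an even operator of order at most two,
and it is determined by its values on $\La^0$, $\La^1$ and $\La^2$. We have
$T(1)=0$ and
\[
T(yx^r)=-\max(r-2N+1,0)\,yx^r.
\]
The identity $\partial(p\wedge\omega)=-p\wedge\partial\omega-p\cdot\omega$
gives $T(p\wedge q)=Tp\wedge q+p\wedge Tq-\theta(p,q)$. Consequently,
\begin{align*}
T(p_1\wedge\dots\wedge p_k)
={}&\sum_i p_1\wedge\dots\wedge Tp_i\wedge\dots\wedge p_k\\
&+\sum_{i<j}(-1)^{i+j}\theta(p_i,p_j)\wedge
p_1\wedge\dots\widehat p_i\dots\widehat p_j\dots\wedge p_k.
\end{align*}
Consider the component of $\La^k\n_N$ of degree $d$ in $x$. The first sum is a
diagonal operator on it, with eigenvalues of absolute value at least $d-2Nk$.
By \eqref{bound}, the second sum has operator norm at most $C_1Nk^2$. Thus $T$
is injective on this component if $d>(C_1+2)Nk^2$. But $T$ sends cycles to
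boundaries, and the component is finite-dimensional. So every cycle in it is a
boundary.
\end{proof}

\begin{prop}\label{prop:fp}
Let $V$ and $W$ be $\Y$-modules which are direct sums of finite-dimensional
weight subspaces, and let $V$ be finitely generated. Then $V$ has a resolution
by free modules of finite rank, and $\Ext^k_{\Y}(V,W)$ is finite-dimensional
for every $k$.
\end{prop}

\begin{proof}
We use twice the following standard consequence of the mapping cone
construction and Schanuel's lemma. If each term of a resolution of a module has
a resolution by finitely generated free modules, then so does the module
itself. The same holds for graded $B$-modules which are semisimple over $\h$,
with the modules $B\ot_{\h}E$ in the role of free ones.

Choose a finite-dimensional $\h$-stable subspace $V'$ which generates $V$, and
put $F_rV=F_r\Y\cdot V'$. Then $\gr V$ is generated by $V'$ over $B$ and has
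finite-dimensional weight subspaces. The subspace $\agot x^r\cdot V'$ of
$\gr V$ has degree $r$, while its weights lie in a finite set independent of
$r$. So it is zero for all $r\geqslant N$, for some $N\geqslant1$. Since $\n_N$
is an ideal, it annihilates $\gr V$.

Thus $\gr V$ is finitely generated over the Noetherian algebra
$B_N=\U(\agot[x]/\n_N)$. It therefore has a graded resolution by modules
\[
B_N\ot_{\h}E=B\ot_{\U(\h\ltimes\n_N)}E,
\]
where $E$ is finite-dimensional, semisimple over $\h$, and annihilated by
$\n_N$. Inducing \eqref{minimal} to $B$, we see that such a module has a
resolution with terms $B\ot_{\h}\big(H_k(\n_N,\CC)\ot E\big)$. These are
finitely generated by Lemma~\ref{lem:hom}. Hence $\gr V$ has a graded
resolution by modules $B\ot_{\h}E_k$ with finite-dimensional semisimple $E_k$.
By Lemma~\ref{lem:lift}, $V$ has a resolution by the modules $\Y\ot_{\h}E_k$.

The algebra $\Y$ is free over $\U(\h)$. So each $\Y\ot_{\h}E_k$ has a finite
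Koszul resolution by free modules of finite rank, which gives the first
assertion. Moreover, the spaces
\[
\Ext^q_{\Y}(\Y\ot_{\h}E_k,W)\cong\La^q\h^*\ot\Hom_{\h}(E_k,W)
\]
are finite-dimensional. They form the first page of a first quadrant spectral
sequence converging to $\Ext^{k+q}_{\Y}(V,W)$.
\end{proof}

For the converse we show that a component which is not rational can be varied
freely without changing the action of $\Y^-$. The formulas in the proof are of
the kind used in the shuffle algebra approach to irreducible modules; compare
\cite{n:co}.

\begin{lem}\label{lem:def}
Suppose that $\mu_j(u)$ is not rational. Let $R$ be a commutative
$\CC$-algebra, and let $\mu'(u)$ be obtained from $\mu(u)$ by replacing
$\mu_j(u)$ with any series in $1+u^{-1}R[[u^{-1}]]$. Then the action of $\Y^-$
on $L(\mu(u))\ot R$ extends to an $R$-linear action of $\Y$ for which
$1_{\mu}\ot1$ is a highest vector of weight $\mu'(u)$.
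\end{lem}

\begin{proof}
Let $\Phi=\bigoplus_{\be}\Phi_{\be}$ be the free algebra on the symbols
$f_i^{(r)}$, where $f_i^{(r)}$ has degree equal to the simple root $\al_i$. For
each word $(i_1,\dots,i_k)$, identify $f_{i_1}^{(r_1)}\cdots f_{i_k}^{(r_k)}$
with $z_1^{r_1}\cdots z_k^{r_k}$, and say that $z_b$ has colour $i_b$. Let
$S_{\be}$ be the algebra of polynomials which are symmetric in the variables of
each colour. It acts on $\Phi_{\be}$ by multiplication.

The defining relations give
\begin{gather*}
h_i(u)\big((u+c_{il})f_l^{(s)}-f_l^{(s+1)}\big)
=\big((u-c_{il})f_l^{(s)}-f_l^{(s+1)}\big)h_i(u),\\
[e_i(u),f_l^{(s)}]=\de_{il}\,[u^sh_i(u)]_-,
\end{gather*}
where $[\ ]_-$ keeps the negative powers of $u$. Put
$g_{ib}=(u-z_b-c_{i\,i_b})/(u-z_b+c_{i\,i_b})$, expanded in $u^{-1}$. It follows
that for $y\in\Phi_{\be}$ and a highest vector $v$ of any weight $\nu(u)$,
\begin{equation}\label{action}
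h_i(u)\,yv=\nu_i(u)\big(G_i(u)y\big)v,\qquad
e_i(u)\,yv=\big[\nu_i(u)\,\Theta_i(u)y\big]_-\,v.
\end{equation}
Here $G_i(u)=\prod_b g_{ib}$, and for $y$ attached to the word
$(i_1,\dots,i_k)$,
\[
\Theta_i(u)y=\sum_{a:\ i_a=i}y|_{z_a=u}\prod_{b>a}g_{ib}
\ \in\ \Phi_{\be-\al_i}((u^{-1})).
\]
The $a$-th summand is attached to the word with the $a$-th letter removed.
Neither $G_i(u)$ nor $\Theta_i(u)$ depends on $\nu(u)$.

Let $J=\bigoplus J_{\be}$ be the kernel of the map $\Phi\to L(\mu(u))$,
$y\mapsto y1_{\mu}$. By \eqref{action}, it is stable under the coefficients of
all $G_i(u)$. Let $p_{m,l}$ be the $m$-th power sum of the variables of colour
$l$. The coefficient of $u^{-m-1}$ in $\log G_i(u)$ is
$-2\sum_l c_{il}\,p_{m,l}$ plus a linear combination of lower power sums. As
the matrix $(c_{il})$ is invertible, these coefficients generate $S_{\be}$.
Hence $J_{\be}$ is an $S_{\be}$-submodule.

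We claim that all coefficients of $\Theta_j(u)y$ lie in $J$ when
$y\in J_{\be}$. Let $\omega(u)$ be the image of this series in
$(\Phi/J)_{\be-\al_j}((u^{-1}))$. By \eqref{action}, $\mu_j(u)\,\omega(u)$ is a
polynomial in $u$. The monic polynomial
\[
q(u)=\prod_b(u-z_b+c_{j\,i_b})\in S_{\be-\al_j}[u]
\]
clears the denominators of $\Theta_j(u)y$. So both $q(u)\omega(u)$ and
$\mu_j(u)q(u)\omega(u)$ are polynomials in $u$. If the first were nonzero,
applying a suitable linear functional would express $\mu_j(u)$ as a ratio of
two scalar polynomials. Therefore $q(u)\omega(u)=0$. Since $q(u)$ is monic,
$\omega(u)=0$, as claimed.

Now consider the Verma module $\Y^-\ot R$ of highest weight $\mu'(u)$. The
image of $J\ot R$ in it is stable under $\Y^-$, because $J$ is a left ideal. By
\eqref{action} it is stable under all $h_i(u)$. It is stable under $e_i(u)$ for
$i\ne j$ because $\mu'_i(u)=\mu_i(u)$, and under $e_j(u)$ by the claim. The
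quotient is the required module.
\end{proof}

\begin{prop}\label{prop:conv}
If some $\mu_j(u)$ is not rational, then $L=L(\mu(u))$ is not finitely
presented, and $\Ext^1_{\Y}(L,L)$ is infinite-dimensional.
\end{prop}

\begin{proof}
Write $\mu_i(u)=1+\sum_r\mu_i^{(r)}u^{-r-1}$. The annihilator of $1_{\mu}\in L$
is generated as a left ideal by its intersection with $\Y^-$, the $e_i^{(r)}$,
and the $h_i^{(r)}-\mu_i^{(r)}$. If $L$ is finitely presented, then finitely
many of these generators suffice, so $h_j^{(s)}-\mu_j^{(s)}$ can be omitted for
some $s$. Apply Lemma~\ref{lem:def} with $R=\CC$ and
$\mu'_j(u)=\mu_j(u)+u^{-s-1}$. The new highest vector is killed by all the
other generators but not by the omitted one, a contradiction.

Next take $R=\CC[\ve]/(\ve^2)$ and $\mu'_j(u)=\mu_j(u)+\ve u^{-s-1}$. This
gives a self-extension of $L$ for each $s\geqslant0$. Passing to the highest
generalized weight subspace defines a linear map
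$\Ext^1_{\Y}(L,L)\to\Ext^1_{\Y^0}(\CC1_{\mu},\CC1_{\mu})$. It sends these
classes to the linearly independent tangent vectors
$\partial/\partial h_j^{(s)}$.
\end{proof}

Theorem~\ref{thm:rat} now follows. By \cite[Theorem~1.2]{bfm:vm} and
Proposition~\ref{prop:fp}, condition (a) implies (c) and (e), and the last
assertion of the theorem holds. Clearly (c) implies (b) and (e) implies (d).
Each of (b) and (d) implies (a) by Proposition~\ref{prop:conv}.

\section{Extensions of finite-dimensional modules}\label{sec:fd}

Let $\Ic$ be the category of all $\Y$-modules which are semisimple over
$\agot$. It contains $\Fc$, and the modules $P(\nu)=\Y\ot_{\agot}V(\nu)$ form
a family of projective generators of $\Ic$. We first prove
Theorem~\ref{thm:ext} with $\Ic$ in place of $\Fc$, and then show that the two
categories have the same $\Ext$ groups.

\begin{prop}\label{prop:int}
Both statements of Theorem~\ref{thm:ext} hold for the groups
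$\Ext^k_{\Ic}(V,W)$.
\end{prop}

\begin{proof}
By \eqref{minimal}, \eqref{gl} and Lemma~\ref{lem:lift}, the trivial module has
a resolution with terms $Q_k=\Y\ot_{\agot}H_k$. For every $\Y$-module $X$,
\[
\Hom_{\Y}(Q_k\ot V,X)=\Hom_{\Y}(Q_k,X\ot V^*)=\Hom_{\agot}(H_k\ot V,X).
\]
So $Q_k\ot V\cong\Y\ot_{\agot}(H_k\ot V)$, and these modules form a projective
resolution of $V$ in $\Ic$. Taking $X=W$ gives the complex \eqref{complex}. It
is finite because the sets $D_k$ are disjoint.

For finite-dimensional $\agot$-modules $E$ and $E'$ we have
\begin{equation}\label{white}
\Ext^{\bullet}_{\U(\agot)}(E,E')=H^{\bullet}(\agot,\CC)\ot\Hom_{\agot}(E,E').
\end{equation}
Hence $\Ext^{\bullet}_{\Y}(Q_k,\CC)=0$ for $k>0$, and restriction
$\Ext^{\bullet}_{\Y}(\CC,\CC)\to H^{\bullet}(\agot,\CC)$ is an isomorphism.
Tensoring with $W$, we attach to each class in $H^p(\agot,\CC)$ a class in
$\Ext^p_{\Y}(W,W)$. Composition with these classes defines maps
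\[
\bigoplus_p H^p(\agot,\CC)\ot\Ext^{k-p}_{\Ic}(M,W)\longrightarrow
\Ext^k_{\Y}(M,W),\qquad M\in\Ic,
\]
compatible with the long exact sequences in $M$. By \eqref{white}, they are
bijective when $M$ is one of the modules $Q_l\ot V$. We deduce by induction on
$k$ that they are bijective for $V$ and all its syzygies in this resolution.
Indeed, in each degree the four lemma gives first injectivity for all these
modules, and then surjectivity.
\end{proof}

We now recall the global Weyl modules. Write $\nu\leqslant\la$ if $\la-\nu$ is
a sum of positive roots or zero. A set $\Ga$ of dominant integral weights will
be called {\it saturated\/} if it is finite and contains, with each $\la$, all
dominant $\nu\leqslant\la$. The {\it types\/} of a semisimple $\agot$-module
are the highest weights of its irreducible summands. For a module $X$ over $\Y$
or $B$ which is semisimple over $\agot$, let $X[\Ga]$ be its quotient by the
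submodule generated by all summands of types outside $\Ga$. Put
\[
\ol P(\nu)=B\ot_{\agot}V(\nu)=\gr P(\nu),\qquad
\De(\la)=P(\la)[\Ga_{\la}],\qquad \ol\De(\la)=\ol P(\la)[\Ga_{\la}],
\]
where $\Ga_{\la}$ is the set of dominant $\nu\leqslant\la$.

By the triangular decomposition, homomorphisms from $\De(\la)$ to $X\in\Ic$
correspond to vectors of weight $\la$ in $X$ killed by all $e_i^{(r)}$. So the
endomorphism algebra $A(\la)$ of $\De(\la)$ is identified with the weight
subspace $\De(\la)_{\la}$, and is a quotient of $\Y^0$. In the same way,
$\ol A(\la)=\ol\De(\la)_{\la}$ is the endomorphism algebra of $\ol\De(\la)$.
Let $\ol W(\la)$ be the quotient of $\ol\De(\la)$ by the action of the elements
of $\ol A(\la)$ of positive degree, and let $m_{\la\nu}$ be the multiplicity of
$V(\nu)$ in it. Then $m_{\la\la}=1$, and $m_{\la\nu}=0$ unless
$\nu\leqslant\la$. We use the following known results, valid for every $\agot$.

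\begin{itemize}
\item[(W1)] $\ol A(\la)$ is a graded polynomial algebra in finitely many
variables, and $\ol\De(\la)$ is a free $\ol A(\la)$-module of finite rank
\cite{cfk:ca, n:wm}.
\item[(W2)] If $\la$ is maximal in a saturated set $\Ga$, then the kernel of
$\ol P(\nu)[\Ga]\to\ol P(\nu)[\Ga\setminus\{\la\}]$ is a direct sum of
$m_{\la\nu}$ copies of $\ol\De(\la)$, with shifted gradings \cite{ci:bg}.
\end{itemize}
Statement (W2) is the BGG reciprocity. The factors of the filtration in
\cite{ci:bg} can be arranged in this order because, by the universal property,
an extension with quotient $\ol\De(\la)$ and submodule $\ol\De(\la')$ splits
unless $\la<\la'$. The next lemma is a standard consequence of (W2); compare
\cite{k:hw, k:ah}.

\begin{lem}\label{lem:van}
Let $\Ga$ be saturated and let $\ol K$ be the kernel of
$\ol P(\nu)\to\ol P(\nu)[\Ga]$. For every $k\geqslant0$, the $\agot$-modules
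$H_k(\n_1,\ol K)$ and $H_{k+1}(\n_1,\ol P(\nu)[\Ga])$ have no types in $\Ga$.
\end{lem}

\begin{proof}
Consider the graded modules $M$ which have a descending filtration, finite in
each degree, whose factors are shifts of modules $\ol\De(\la)$ with
$\la\notin\Ga$. Enlarging $\Ga$ by one weight at a time and using (W2), we see
that $\ol K$ is such a module. We prove by induction on $k$ that $H_k(\n_1,M)$
has no types in $\Ga$.

By the long exact sequence it suffices to take $M=\ol\De(\la)$ with
$\la\notin\Ga$. Then $H_0(\n_1,M)=V(\la)$. For $k>0$, the space $H_k(\n_1,M)$
embeds into $H_{k-1}(\n_1,M')$, where $M'$ is the kernel of
$\ol P(\la)\to\ol\De(\la)$, since $\ol P(\la)$ is free over $\U(\n_1)$. By
(W2), $M'$ is filtered by modules $\ol\De(\la')$ with $\la'>\la$. These weights
lie outside $\Ga$, so the induction hypothesis applies. Finally,
$H_{k+1}(\n_1,\ol P(\nu)[\Ga])$ embeds into $H_k(\n_1,\ol K)$ in the same way.
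\end{proof}

We can now transfer (W1) and (W2) to the Yangian.

\begin{prop}\label{prop:bgg}
Let $\Ga$ be saturated and let $W$ be a finite-dimensional $\Y$-module.
\begin{itemize}
\item[\rm(a)] $A(\la)$ is a polynomial algebra in finitely many variables, and
$\De(\la)$ is a free $A(\la)$-module of finite rank.
\item[\rm(b)] If $\la$ is maximal in $\Ga$, then the kernel of
$P(\nu)[\Ga]\to P(\nu)[\Ga\setminus\{\la\}]$ is a direct sum of $m_{\la\nu}$
copies of $\De(\la)$.
\item[\rm(c)] If all types of $W$ lie in $\Ga$, then
$\Ext^k_{\Ic}(P(\nu)[\Ga],W)=0$ for $k>0$.
\item[\rm(d)] The space $\bigoplus_k\Ext^k_{\Ic}(\De(\la),W)$ is
finite-dimensional. It is zero unless $\la\leqslant\eta$ for some type $\eta$
of $W$.
\end{itemize}
\end{prop}

\begin{proof}
The main point is the equality
\begin{equation}\label{flat}
\gr\big(P(\nu)[\Ga]\big)=\ol P(\nu)[\Ga].
\end{equation}
Let $E\subset P(\nu)$ be the sum of the summands of types outside $\Ga$, with
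the induced filtration, and let $K=\Y E$. Besides the filtration induced from
$P(\nu)$, the module $K$ has the filtration
$F'_rK=\sum_sF_{r-s}\Y\cdot F_sE$. The corresponding graded module $\gr'K$ is
generated by summands of types outside $\Ga$. It maps onto the submodule
$\ol K$ of $\ol P(\nu)$. Let $Z$ be the kernel. The two filtrations agree on
$E$, so all types of $Z$ lie in $\Ga$. In the exact sequence
\[
H_1(\n_1,\ol K)\to H_0(\n_1,Z)\to H_0(\n_1,\gr'K)
\]
the last term has no types in $\Ga$, and neither has the first, by
Lemma~\ref{lem:van}. Hence $H_0(\n_1,Z)=0$, and so $Z=0$. This means that the
two filtrations of $K$ coincide and $\gr K=\ol K$, which proves \eqref{flat}.

In particular, $\gr\De(\la)=\ol\De(\la)$. The induced filtration of
$A(\la)=\De(\la)_{\la}$ is the image of that of $\Y^0$. Thus $\De(\la)$ is a
filtered module over the filtered commutative algebra $A(\la)$, and
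$\gr A(\la)=\ol A(\la)$. Lifting polynomial generators and a basis in (W1)
gives (a).

By \eqref{flat}, the associated graded module of the kernel in (b) is the
kernel in (W2). Lift the generators of its summands to vectors of weight $\la$.
They are killed by all $e_i^{(r)}$, since $\la$ is maximal in $\Ga$. So they
define a map from a direct sum of copies of $\De(\la)$ to the kernel. With the
filtrations suitably shifted, its associated graded map is bijective. This
proves (b).

By \eqref{minimal}, \eqref{flat} and Lemma~\ref{lem:lift}, the module
$P(\nu)[\Ga]$ has a projective resolution in $\Ic$ with terms
$\Y\ot_{\agot}H_k(\n_1,\ol P(\nu)[\Ga])$. By Lemma~\ref{lem:van}, the terms
with $k>0$ have no nonzero maps to $W$. This proves (c).

For (d), let $\Ga$ be the smallest saturated set containing $\la$ and the types
of $W$. By (b), for $\nu\in\Ga$ the kernel of $P(\nu)[\Ga]\to\De(\nu)$ has a
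finite filtration by modules $\De(\nu')$ with $\nu<\nu'\in\Ga$. So the
finiteness follows from (c) by descending induction on $\nu$. If no type $\eta$
of $W$ satisfies $\la\leqslant\eta$, then $\la$ is maximal in $\Ga$ and
$\De(\la)=P(\la)[\Ga]$. The vanishing then follows from (c) and the equality
$\Hom_{\agot}(V(\la),W)=0$.
\end{proof}

Call a submodule {\it cofinite\/} if it has finite codimension. We say that
$X\in\Ic$ is {\it good\/} if
\[
\varinjlim_K\ \Ext^k_{\Ic}(K,W)=0
\qquad\text{for all $k\geqslant0$ and $W\in\Fc$},
\]
where $K$ runs over the cofinite submodules of $X$ and the transition maps are
restrictions. Equivalently, the maps
\begin{equation}\label{good}
\varinjlim_K\ \Ext^k_{\Ic}(X/K,W)\longrightarrow\Ext^k_{\Ic}(X,W)
\end{equation}
are bijective for all $k$ and $W\in\Fc$.

\begin{lem}\label{lem:good}
Every finite direct sum of modules $P(\nu)[\Ga]$ is good.
\end{lem}

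\begin{proof}
By Proposition~\ref{prop:bgg}(b), it suffices to show that $\De(\la)$ is good,
and that an extension of two good modules is good.

Write $A(\la)=\CC[a_1,\dots,a_m]$. If $K\subset\De(\la)$ is cofinite, then
$I=K_{\la}$ is an ideal of finite codimension in $A(\la)$, and
$I\De(\la)\subset K$. Hence in \eqref{good} we may use only the cofinite
submodules $\big(p_1(a_1),\dots,p_m(a_m)\big)\De(\la)$, where the $p_l$ are
nonzero polynomials. We take the limit in one variable at a time.

Suppose that $M\in\Ic$ has an endomorphism $a$ such that $p(a)$ is injective
for every nonzero polynomial $p$, and that all $\Ext^k_{\Ic}(M,W)$ are
finite-dimensional. Identify each $p(a)M$ with $M$. Restriction from $p(a)M$ to
$p(a)q(a)M$ then acts on $\Ext^k_{\Ic}(M,W)$ as $q(a)$, which is zero for a
suitable $q\ne0$. Therefore
\[
\varinjlim_p\ \Ext^k_{\Ic}(M/p(a)M,W)=\Ext^k_{\Ic}(M,W),
\]
and each group under the limit is again finite-dimensional. By
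Proposition~\ref{prop:bgg}(a) and (d), we may apply this successively to
$a_1,\dots,a_m$, starting with $M=\De(\la)$. Thus $\De(\la)$ is good.

Now let $0\to X'\to X\to X''\to0$ be exact in $\Ic$, with $X'$ and $X''$ good.
Let $K'\subset X'$ be cofinite. The class of $X/K'$ in
$\Ext^1_{\Ic}(X'',X'/K')$ vanishes on some cofinite submodule of $X''$. A
splitting over this submodule gives a cofinite $K\subset X$ with
$K\cap X'=K'$. So, as $K$ runs over the cofinite submodules of $X$, the
intersections $K\cap X'$ run over those of $X'$. The images $K''$ of $K$
clearly run over those of $X''$. Taking the limit of the long exact sequences
of $0\to K\cap X'\to K\to K''\to0$ shows that $X$ is good.
\end{proof}

Together with Proposition~\ref{prop:int}, the next proposition proves
Theorem~\ref{thm:ext}.

\begin{prop}\label{prop:full}
For all $V,W\in\Fc$ and all $k$, the natural map
$\Ext^k_{\Fc}(V,W)\to\Ext^k_{\Ic}(V,W)$ is bijective.
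\end{prop}

\begin{proof}
Let $k>0$. Choose a saturated set $\Ga$ containing the types of $V$ and $W$.
Then $V$ is a quotient of a finite direct sum $X$ of modules $P(\nu)[\Ga]$. By
Proposition~\ref{prop:bgg}(c), the right hand side of \eqref{good} is zero. By
Lemma~\ref{lem:good}, so is the left hand side. Thus every class in
$\Ext^k_{\Ic}(V,W)$ is killed by pullback along some surjection $X/K\to V$ in
$\Fc$. The Yoneda groups $\Ext^k_{\Fc}(V,W)$ have this property by their
definition. So both sides are universal $\de$-functors of $V\in\Fc$, and they
agree for $k=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) If the space \eqref{complex} is nonzero, then some $\xi\in D_k$ is a weight
of $W\ot V^*$. Hence $(\xi,\rho)\leqslant(\la+\la',\rho)$. On the other hand,
$k\leqslant2\,(\xi+\rho,\rho)/h^{\vee}$ by \eqref{dk}.

(ii) We use Kostant's formula \cite{k:pe}: $\kappa(V(\xi))$ equals $(-1)^k$ if
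$\xi\in D_k$, and is zero if $\xi$ lies in none of the sets $D_k$. Indeed, the
Weyl numerator specialized as in \eqref{kappa} is an alternating function of
$\xi+\rho$ under $W_a$, and it is nonzero for $\xi=0$. It follows that the
Euler characteristic of \eqref{complex} is
$\kappa(W\ot V^*)=\kappa(W)\,\ol{\kappa(V)}$, and that $\kappa(V)$ is an
integer.

(iii) Fix $W$, and consider the Yoneda product
\[
\Psi_V:\ \Ext^{\bullet}_{\Fc}(\CC,W)\ot\Ext^{\bullet}_{\Fc}(V,\CC)
\longrightarrow\Ext^{\bullet}_{\Fc}(V,W).
\]
Twisting fixes the trivial module, so
$\Ext^{\bullet}_{\Fc}(V^z,\CC)\cong\Ext^{\bullet}_{\Fc}(V,\CC)$. It therefore
suffices to show that $\Psi_{V^z}$ is bijective for all but finitely many $z$.
By the five lemma, if two terms of a short exact sequence have this property,
then so does the third. The trivial module has it, since
$\Ext^{\bullet}_{\Fc}(\CC,\CC)=\CC$ by \eqref{complex}.

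Let $L(\mu(u))\in\Fc$ have highest $\agot$-weight $\la\ne0$. Then $\mu(u)$
defines a maximal ideal $I$ of $A(\la)$. The module $V=\De(\la)/I\De(\la)$ is
finite-dimensional, and it is the universal object of $\Ic$ generated by a
highest vector of weight $\mu(u)$. Its composition factors other than
$L(\mu(u))$ have smaller highest $\agot$-weights. By induction on $\la$, it is
enough to treat this module $V$.

By the universal property, $V^z\cong\De(\la)/I_z\De(\la)$, where $I_z$
corresponds to $\mu(u-z)$. These ideals are pairwise distinct because
$\la\ne0$. So by Proposition~\ref{prop:bgg}(d), for all but finitely many $z$
there is an element $a\in I_z$ which acts invertibly on
$\Ext^{\bullet}_{\Ic}(\De(\la),W\oplus\CC)$. By Proposition~\ref{prop:bgg}(a),
$V^z$ has a finite $A(\la)$-linear Koszul resolution by direct sums of copies
of $\De(\la)$. Hence $a$ acts invertibly on
$\Ext^{\bullet}_{\Ic}(V^z,W\oplus\CC)$. It also acts by zero there. Thus both
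sides of $\Psi_{V^z}$ vanish.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\agot$ be of type $A$, and regard $V(\xi)$ as an evaluation module. By
Theorem~\ref{thm:ext}, for every $z$ the space $\Ext^k_{\Fc}(\CC,V(\xi)^z)$ is
one-dimensional if $\xi\in D_k$, and is zero otherwise. So for these modules
the bound in Corollary~\ref{cor:main}(i) is attained up to an additive
constant, and it is attained exactly for $\agot=\mathfrak{sl}_2$.
\end{remark}

\begin{remark}\label{rem:char}
Proposition~\ref{prop:bgg} gives a homological expression for the character of
any $W\in\Fc$:
\[
\ch W=\sum_{\la}\sum_{k}(-1)^k\dim\Ext^k_{\Ic}(\De(\la),W)\cdot\ch\ol W(\la).
\]
The sum is finite by (d). To prove the formula, take $\Ga$ containing the types
of $W$. By (c), the multiplicity of $V(\nu)$ in $W$ is the Euler characteristic
of $\Ext^{\bullet}_{\Ic}(P(\nu)[\Ga],W)$, and this is computed by (b).
\end{remark}

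\begin{remark}\label{rem:open}
The $\Ext$ groups in Theorem~\ref{thm:rat} are taken in the category of all
$\Y$-modules. We make no claim that they coincide with the Yoneda groups of the
category of modules with finite-dimensional weight subspaces;
Proposition~\ref{prop:full} is proved only for finite-dimensional modules.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bfm:vm}
Y. Billig, V. Futorny and A. Molev,
{\it Verma modules for Yangians},
Lett. Math. Phys. {\bf 78} (2006), 1--16; arXiv:math/0508143.

\bibitem{bdmn:eg}
B. D. Boe, C. M. Drupieski, T. R. Macedo and D. K. Nakano,
{\it Extensions for generalized current algebras}, arXiv:1511.00024.

\bibitem{cfk:ca}
V. Chari, G. Fourier and T. Khandai,
{\it A categorical approach to Weyl modules},
Transform. Groups {\bf 15} (2010), 517--549.

\bibitem{ci:bg}
V. Chari and B. Ion,
{\it BGG reciprocity for current algebras},
Compos. Math. {\bf 151} (2015), 1265--1287.

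\bibitem{cmy:pr}
V. Chari, A. Moura and C. Young,
{\it Prime representations from a homological perspective},
Math. Z. {\bf 274} (2013), 613--645.

\bibitem{cp:gq}
V. Chari and A. Pressley,
{\it A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem{d:nr}
V. G. Drinfeld,
{\it A new realization of Yangians and quantized affine algebras},
Soviet Math. Dokl. {\bf 36} (1988), 212--216.

\bibitem{em:ec}
P. Etingof and A. Moura,
{\it Elliptic central characters and blocks of finite dimensional
representations of quantum affine algebras},
Represent. Theory {\bf 7} (2003), 346--373.

\bibitem{fkk:fd}
B. Feigin, A. Kanel-Belov and A. Khoroshkin,
{\it On finite-dimensionality of homology of subalgebras of vector fields},
arXiv:2211.08510.

\bibitem{fgt:sm}
S. Fishel, I. Grojnowski and C. Teleman,
{\it The strong Macdonald conjecture and Hodge theory on the loop Grassmannian},
Ann. of Math. {\bf 168} (2008), 175--220.

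\bibitem{f:ah}
R. Fujita,
{\it Affine highest weight categories and quantum affine Schur--Weyl duality
of Dynkin quiver types},
Represent. Theory {\bf 26} (2022), 211--263.

\bibitem{gl:la}
H. Garland and J. Lepowsky,
{\it Lie algebra homology and the Macdonald--Kac formulas},
Invent. Math. {\bf 34} (1976), 37--76.

\bibitem{grw:eb}
N. Guay, V. Regelskis and C. Wendlandt,
{\it Equivalences between three presentations of orthogonal and symplectic
Yangians},
Lett. Math. Phys. {\bf 109} (2019), 327--379.

\bibitem{ktwwy}
J. Kamnitzer, P. Tingley, B. Webster, A. Weekes and O. Yacobi,
{\it On category $\mathcal O$ for affine Grassmannian slices and categorified
tensor products},
Proc. London Math. Soc. {\bf 119} (2019), 1179--1233.

\bibitem{k:hw}
A. Khoroshkin,
{\it Highest weight categories and Macdonald polynomials}, arXiv:1312.7053.

\bibitem{k:ah}
A. Kleshchev,
{\it Affine highest weight categories and affine quasihereditary algebras},
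Proc. London Math. Soc. {\bf 110} (2015), 841--882.

\bibitem{k:eb}
R. Kodera,
{\it Extensions between finite-dimensional simple modules over a generalized
current Lie algebra},
Transform. Groups {\bf 15} (2010), 371--388.

\bibitem{k:pe}
B. Kostant,
{\it Powers of the Euler product and commutative subalgebras of a Borel
subalgebra},
Invent. Math. {\bf 158} (2004), 181--226.

\bibitem{l:pb}
S. Z. Levendorski\u\i,
{\it On PBW bases for Yangians},
Lett. Math. Phys. {\bf 27} (1993), 37--42.

\bibitem{n:qv}
H. Nakajima,
{\it Quiver varieties and $t$-analogs of $q$-characters of quantum affine
algebras},
Ann. of Math. {\bf 160} (2004), 1057--1097.

\bibitem{n:wm}
K. Naoi,
{\it Weyl modules, Demazure modules and finite-dimensional representations of
non-simply laced type},
Adv. Math. {\bf 229} (2012), 875--934.

\bibitem{n:co}
A. Negu\c{t},
{\it Category $\mathcal O$ for quantum loop algebras}, arXiv:2501.00724.

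\bibitem{s:gc}
J.-P. Serre,
{\it Galois cohomology}, Springer, Berlin, 1997.

\bibitem{vv:rs}
M. Varagnolo and E. Vasserot,
{\it Representations of shifted affine quantum groups and Coulomb branches},
arXiv:2503.06262.

\end{thebibliography}
\end{document}
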